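\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Completeness of complex exceptional orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every partition $\lambda$ determines a sequence of Wronskians $H_{\lambda,l}$ of Hermite polynomials. Haese-Hill, Halln\"as and Veselov proved that they are orthogonal for an indefinite Hermitian product, and that no non-zero quasi-invariant polynomial is orthogonal to all of them. We prove that, once normalised, they form a Riesz basis of an explicit Pontryagin space of index $\lambda_1-\lambda_2+\lambda_3-\cdots$. We determine the largest space of polynomials on which the Parseval identity holds and the exact complex domain in which the expansions converge. The same is done for exceptional Laguerre and Jacobi polynomials, with no regularity assumption on the weight. As a consequence, the number of negative norms is a weighted count of the real singularities of the weight. The basis theorem and this count are also obtained in the Laurent case.
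\end{abstract}

\maketitle

\section{Introduction}

The classical polynomials of Hermite, Laguerre and Jacobi are complete in two senses. They form a basis of a weighted space $L^2$, and they represent analytic functions by series converging in a strip, inside a parabola or inside an ellipse \cite{Hille,Szego}.

The exceptional orthogonal polynomials of G\'omez-Ullate, Kamran and Milson \cite{UKM} are also eigenfunctions of a second order operator, but they skip finitely many degrees. In the Hermite case one takes a partition $\lambda=(\lambda_1,\dots,\lambda_r)$, puts $k_i=\lambda_i+r-i$ and defines
$$
W_\lambda=\Wr(H_{k_1},\dots,H_{k_r}),\qquad H_{\lambda,l}=\Wr(H_l,H_{k_1},\dots,H_{k_r}),\quad l\notin\{k_1,\dots,k_r\}.
$$
By the Krein--Adler theorem \cite{Adler}, the weight $w=e^{-x^2}/W_\lambda^2$ is regular on $\mathbb R$ only for double partitions. For these the $H_{\lambda,l}$ are known to be complete in $L^2(w)$, see \cite{UGM,DuranH,UGM2}.

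Haese-Hill, Halln\"as and Veselov \cite{HHV} treated arbitrary $\lambda$ by moving the contour of integration off the real line. This gives a Hermitian product on the space $\cQ_{\lambda,\mathbb R}$ of polynomials that are \emph{quasi-invariant} at the real zeros of $W_\lambda$. They proved that
\begin{equation}\label{norms}
\langle H_{\lambda,j},H_{\lambda,l}\rangle=\delta_{jl}\gamma_l,\qquad \gamma_l=\sqrt\pi\,2^{l+r}\,l!\prod_{i=1}^r(l-k_i),
\end{equation}
and that no non-zero element of $\cQ_{\lambda,\mathbb R}$ is orthogonal to all $H_{\lambda,l}$. This density property is algebraic and does not give expansions. Indeed, it is shared by the ideal $W_\lambda^2\,\mathbb C[z]$, which contains no polynomial of negative norm.

Our aim is to prove completeness in both classical senses for every partition, and to find its exact limits.

First, we show that the normalised $H_{\lambda,l}$ form a Riesz basis of a Pontryagin space $L^2(w)\oplus\mathbb C^N\oplus\mathbb C^N$, so that
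\begin{equation}\label{parsH}
\langle p,q\rangle=\sum_l\gamma_l^{-1}\langle p,H_{\lambda,l}\rangle\langle H_{\lambda,l},q\rangle .
\end{equation}
We find the largest space of polynomials on which this identity holds. It contains $\cQ_{\lambda,\mathbb R}$, and it is the whole of $\mathbb C[z]$ exactly when the real zeros of $W_\lambda$ are simple. Computing $N$ in two ways, we get
\begin{equation}\label{count}
\sum_{a\in\mathbb R,\ W_\lambda(a)=0}\left\lceil \frac{m_a}{2}\right\rceil=\lambda_1-\lambda_2+\lambda_3-\cdots,
\end{equation}
where $m_a(m_a+1)/2$ is the multiplicity of the zero $a$ (Theorem \ref{Thm:Hermite}).

Second, we show that a function in a strip $|\mathrm{Im}\,z|<\tau$ is the sum of a series in the $H_{\lambda,l}$ if and only if it is the sum of a classical Hermite series and is quasi-invariant at the zeros of $W_\lambda$ in that strip (Theorem \ref{Thm:transfer}). The expansion of $p\in\cQ_{\lambda,\mathbb R}$ converges to $p$ in the widest strip in which $p$ is quasi-invariant, and in no wider one. We have not found these statements in the literature even for double partitions.

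The proofs do not use Darboux transformations. They apply equally to exceptional Laguerre and Jacobi operators, whose weights may have poles in the interval and need not be integrable at its ends, and we give them in this generality (Theorems \ref{Thm:basis}, \ref{Thm:max} and \ref{Thm:transfer}). In particular, such an operator is regular if and only if all its norms are positive. In the Laguerre case this criterion is due to Dur\'an and P\'erez \cite{DuranL,DP}. In the Jacobi case a criterion of this form was announced in \cite{GGM24}; see also the conjecture in \cite{DuranJ}.

The closest earlier work on singular potentials is that of Grinevich and Novikov \cite{GN}. They proved expansion theorems for singular finite-gap operators and found that a pole contributes $\lceil m/2\rceil$ negative squares. The idea of counting real poles by comparing this number with the spectral data is theirs. Garc\'{\i}a-Ferrero and G\'omez-Ullate \cite{GG} obtained the count \eqref{count} by oscillation arguments for $r\le3$, and for general $r$ under a non-degeneracy hypothesis which has not been proved for Hermite polynomials. Pontryagin spaces of the above shape are familiar from the classical Laguerre polynomials with $\alpha<-1$, see \cite{Krall,Derkach}. We also mention the recent Mehler formula for arbitrary partitions \cite{KY}.

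Finally, we consider the exceptional Laurent polynomials of \cite{HHV}. Their closed span turns out to have finite non-zero codimension, and we complete them to a Riesz basis (Theorem \ref{Thm:Laurent}).

\section{Exceptional operators and quasi-invariants}

We treat the three classical cases together, using the following notation. The last two columns are not needed until Section \ref{Sec:conv}.
$$
\begin{array}{l|c|c|c|c|c}
 & A(z) & I & \rho(x) & d(z) & \nu_n\\ \hline
\text{Hermite} & 1 & \mathbb R & e^{-x^2} & |\mathrm{Im}\,z| & \sqrt{2n}\\
\text{Laguerre} & z & (0,\infty) & x^\alpha e^{-x} & 2|\mathrm{Im}\sqrt z| & \sqrt n\\
\text{Jacobi} & 1-z^2 & (-1,1) & (1-x)^\alpha(1+x)^\beta & |\mathrm{Im}\arccos z| & n
\end{array}
$$
The exponents $\alpha,\beta$ are any real numbers other than $-1,-2,\dots$.

\begin{definition}\label{Def:exc}
Let $W\in\mathbb R[z]$ and $C\in\mathbb R(z)$, and suppose that $1/W$ and $C$ are regular at the zeros of $A$. The operator
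$$
T=-\frac1w\,\frac d{dz}\,Aw\,\frac d{dz}+C,\qquad w=\frac{\rho}{W^2},
$$
is called exceptional if it has a polynomial eigenfunction of every sufficiently large degree.
\end{definition}

This is the form taken by exceptional Hermite, Laguerre and Jacobi operators in the classification \cite{GGM19}. We fix such an operator and write $Z$ for the set of complex zeros of $W$. The set $Z$ may meet $I$.

\begin{remark}
The conditions at the endpoints are a normalisation. A zero of $W$ at an endpoint can be absorbed into $\rho$, and so can a common zero of the eigenpolynomials. The eigenvalue equation then shows that $C$ is regular there. If the resulting exponent is a negative integer $-k$, a holomorphic solution that does not vanish at the endpoint exists for at most $k$ eigenvalues. All other eigenpolynomials have a zero of order $k$, and dividing it out changes the exponent to $+k$.
\end{remark}

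By the eigenvalue equation, $C$ is bounded at infinity. Hence $Tz^n=E_nz^n+O(z^{n-1})$ as $z\to\infty$, where in the three cases
\begin{equation}\label{En}
E_n-C(\infty)=2n,\qquad n,\qquad n(n+\alpha+\beta+1-2\deg W).
\end{equation}

Near a point $a\in\mathbb C$ with $A(a)\ne0$ we use the Liouville variables
$$
t=\int_a^zA^{-1/2}dz,\qquad \psi_f=\frac{A^{1/4}\rho^{1/2}}{W}\,f .
$$
Then $fg\,w\,dz=\psi_f\psi_g\,dt$ and $\psi_{Tf}=\mathscr L\psi_f$, where $\mathscr L=-d^2/dt^2+u(t)$ and $u$ is meromorphic at $t=0$. The algebraic facts in this section are essentially contained in \cite{GGM19}. We include short proofs in the form we need.

\begin{lemma}\label{Lem:local}
There is an integer $m=m_a$ with $0\le m\le\ord_aW$ such that $u-m(m+1)t^{-2}$ is holomorphic at $t=0$ and has no terms $t,t^3,\dots,t^{2m-1}$.
\end{lemma}

\begin{proof}
For an eigenpolynomial $p$ we have $u=E+\psi_p''/\psi_p$. Thus $u=m(m+1)t^{-2}+O(t^{-1})$ for some integer $m\ge0$.

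Fix $n$, let $U$ be the span of the eigenpolynomials of degree at least $n$, and let $\Sigma$ be the set of orders at $t=0$ of the functions $\psi_f$, $0\ne f\in U$. This set is bounded below by $-\ord_aW$. It contains all large integers, because $U$ has finite codimension in $\mathbb C[z]$. Since $TU\subset U$ and
\begin{equation}\label{lower}
\mathscr Lt^s=(m+s)(m+1-s)\,t^{s-2}+O(t^{s-1}),
\end{equation}
$s\in\Sigma$ implies $s-2\in\Sigma$ unless $s=-m$ or $s=m+1$. It follows that $\min\Sigma=-m$. Therefore $m\le\ord_aW$, and $\psi_p$ has order $-m$ for some eigenpolynomial $p$ of degree at least $n$.

As $n$ is arbitrary, the Frobenius solution of $\mathscr L\psi=E\psi$ with exponent $-m$ is free of logarithms for infinitely many $E$. The obstruction is a polynomial in $E$, so all solutions are meromorphic for all $E$. By the criterion of Duistermaat and Gr\"unbaum \cite[Proposition 3.3]{DG}, this is equivalent to the vanishing of the coefficients of $t^{-1},t,\dots,t^{2m-1}$ in $u$.
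\end{proof}

In particular, the coefficients of $T$ have no poles outside $Z$.

\begin{definition}
The exponents $-m_a+2j$ and $m_a+1+2j$, $j\in\mathbb Z_{\ge0}$, are called allowed at $a$, and all other integers are called forbidden. A function $f$, meromorphic at $a$, is quasi-invariant at $a$ if the Laurent series of $\psi_f$ contains no forbidden exponent. We denote by $\cQ$ the space of polynomials that are quasi-invariant at every $a\in Z$.
\end{definition}

\begin{lemma}\label{Lem:drop}
If $f$ is quasi-invariant at $a$, then so is $Tf$. If it is not, then the lowest forbidden exponent in $\psi_{Tf}$ is smaller by two than the lowest one in $\psi_f$.
\end{lemma}

\begin{proof}
All integers $\ge m_a$ are allowed, so the first claim follows from Lemma \ref{Lem:local} and \eqref{lower}. For the second, subtract the allowed terms from $\psi_f$ and apply \eqref{lower} to the rest. If $s$ is forbidden, then so is $s-2$, and the coefficient in \eqref{lower} is non-zero.
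\end{proof}

Let $S$ be the set of degrees of non-zero elements of $\cQ$.

\begin{proposition}\label{Prop:Q}
The space $\cQ$ has codimension $\deg W$ in $\mathbb C[z]$. It contains $W^2\mathbb C[z]$ and all eigenpolynomials. It is $T$-invariant and is the direct sum of generalised eigenspaces $\cQ_E$, with $\dim\cQ_E=\#\{n\in S:E_n=E\}$.
\end{proposition}

\begin{proof}
Exactly $\ord_aW$ of the exponents $\ge-\ord_aW$ are forbidden at $a$, and all of them are less than $m_a\le\ord_aW$. With the Chinese remainder theorem this gives the codimension and the inclusion of the ideal. Eigenpolynomials lie in $\cQ$ by Lemma \ref{Lem:drop}.

If $p\in\cQ$, then $Tp$ is rational and $\psi_{Tp}$ has order at least $-m_a\ge-\ord_aW$ at each $a\in Z$. So $Tp$ is a polynomial, and it lies in $\cQ$. In a basis of $\cQ$ ordered by degree, $T$ is triangular with diagonal entries $E_n$, $n\in S$.
\end{proof}

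By \eqref{En}, the space $\cQ$ is spanned by eigenpolynomials, except that in the Jacobi case with $\alpha+\beta\in\mathbb Z$ there may be finitely many Jordan blocks of size two.

We now introduce the product. Let $\cR$ be the space of rational functions with no poles in $\mathbb C\setminus Z$.

\begin{definition}
For $f,g\in\cR$ we set
$$
\langle f,g\rangle=\mathrm{f.p.}\int_If(x)\overline{g(x)}\,w(x)\,dx .
$$
Here the Hadamard finite part is the constant term, as $\epsilon\to0$, of the integral over $I$ with the $\epsilon$-neighbourhoods of the real zeros of $AW$ removed.
\end{definition}

This product is clearly Hermitian, and no quasi-invariance is needed to define it.

\begin{proposition}\label{Prop:sym}
We have $\langle Tf,g\rangle=\langle f,Tg\rangle$ for all $f,g\in\cR$.
\end{proposition}

\begin{proof}
The difference of the integrands is $F'$, where $F=Aw(f\bar g'-f'\bar g)$, and $F$ vanishes at the infinite ends of $I$. A point $a\in Z\cap I$ contributes $F(a-\epsilon)-F(a+\epsilon)$, which is an odd Laurent series in $\epsilon$. An endpoint with exponent $\alpha$ contributes a series in $\epsilon^{\alpha+1+j}$, $j\ge0$. Neither has a constant term.
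\end{proof}

The $E_n$ are real, so the spaces $\cQ_E$ are mutually orthogonal. In particular, for large $n$ the eigenpolynomial of degree $n$ is orthogonal to all elements of $\cQ$ of smaller degree.

\section{Completeness in the Pontryagin space}\label{Sec:basis}

\subsection{The general case}

Let $(\cdot,\cdot)$ be the inner product of $L^2(w)=L^2(I,w\,dx)$, and put
$$
\cR_0=\cR\cap L^2(w),\qquad \cP=\cQ+\cR_0 .
$$
We write $\mu(\alpha)=\max\{0,\lfloor(1-\alpha)/2\rfloor\}$ and
\begin{equation}\label{N}
N=\sum_{a\in Z\cap I}\left\lceil\frac{m_a}2\right\rceil+\mu(\alpha)+\mu(\beta),
\end{equation}
omitting the terms whose parameters are absent.

\begin{proposition}\label{Prop:P}
A function $f\in\cR$ lies in $\cP$ if and only if $\psi_f$ contains no negative forbidden exponent at any $a\in Z\cap I$. Moreover, $\dim\cP/\cR_0=N$.
\end{proposition}

\begin{proof}
We have $f\in\cR_0$ exactly when the following data vanish: the principal part of $\psi_f$ at each $a\in Z\cap I$, and the first $\mu(\alpha)$, respectively $\mu(\beta)$, Taylor coefficients of $f$ at the finite endpoints. There are $\lceil m_a/2\rceil$ negative allowed exponents at $a$. By the Chinese remainder theorem, their coefficients and the data at the endpoints can be prescribed arbitrarily for an element of $\cQ$.
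\end{proof}

Consider the Hilbert space $\Pi=L^2(w)\oplus\mathbb C^N\oplus\mathbb C^N$, with norm $\|\cdot\|_\Pi$, and give it the non-degenerate Hermitian form
$$
[(h,\xi,\eta),(h',\xi',\eta')]=(h,h')+\sum_{i=1}^N\big(\xi_i\bar\eta_i'+\eta_i\bar\xi_i'\big).
$$
It is a Pontryagin space of index $N$: the largest dimension of a negative definite subspace is $N$. Choose $q_1,\dots,q_N\in\cQ$ forming a basis of $\cP$ modulo $\cR_0$. We embed $\cP$ in $\Pi$ by
\begin{equation}\label{embed}
f=h+\sum_i\xi_iq_i\ \longmapsto\ (h,\xi,\eta),\qquad h\in\cR_0,\quad \eta_i=\tfrac12\langle f+h,q_i\rangle .
\end{equation}
This map preserves the products, since
$$
[f,f']=\langle h,h'\rangle+\tfrac12\langle f-h,f'+h'\rangle+\tfrac12\langle f+h,f'-h'\rangle=\langle f,f'\rangle .
$$
For $q\in\cR_0$ and any $v=(h,\xi,\eta)\in\Pi$ we have
\begin{equation}\label{pair}
[q,v]=(q,h)+\Big\langle q,\sum_i\xi_iq_i\Big\rangle .
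\end{equation}

The next lemma contains the analytic part of the argument. As in \cite{UGM,HHV}, we test against an ideal.

\begin{lemma}\label{Lem:key}
Let $f\in\cR$ and $h\in L^2(w)$. If $\langle q,f\rangle=(q,h)$ for all $q\in\cQ\cap\cR_0$, then $f=h$ almost everywhere. In particular, $f\in\cR_0$.
\end{lemma}

\begin{proof}
Take $D=(AW)^M$, with $M$ so large that $D\,\mathbb C[z]\subset\cQ\cap\cR_0$ and $Dfw$ is integrable on $I$. Then all moments of $g=D(\bar f-\bar h)w$ vanish. Also $ge^{|x|/4}$ is integrable on $I$; for the term containing $h$ this follows from the Cauchy--Schwarz inequality. The Fourier transform of $g$ is therefore holomorphic in a strip, with zero Taylor series at the origin. Hence $g=0$.
\end{proof}

Recall that a Riesz basis is a sequence that is an orthonormal basis for some equivalent Hilbert norm.

\begin{theorem}\label{Thm:basis}
For every exceptional operator $T$, the space $\cQ$ is dense in $\Pi$. It has a basis of real polynomials $e_n\in\cQ_{E_n}$, $n\in S$, with $\langle e_n,e_k\rangle=\varepsilon_n\delta_{nk}$ and $\varepsilon_n=\pm1$. The number of negative $\varepsilon_n$ is the number $N$ in \eqref{N}. The $e_n$ form a Riesz basis of $\Pi$, and for all $v,v'\in\Pi$,
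\begin{equation}\label{pars}
v=\sum_{n\in S}\varepsilon_n[v,e_n]\,e_n,\qquad [v,v']=\sum_{n\in S}\varepsilon_n[v,e_n][e_n,v'] .
\end{equation}
\end{theorem}

\begin{proof}
Every continuous linear functional on $\Pi$ has the form $[\cdot,v]$. Suppose that $v=(h,\xi,\eta)$ is orthogonal to $\cQ$. By \eqref{pair} and Lemma \ref{Lem:key}, we have $\sum\xi_iq_i=-h\in\cR_0$, so $\xi=0$ and $h=0$. Then $\bar\eta_i=[q_i,v]=0$. This proves density.

It follows that the product is non-degenerate on $\cQ$, and hence on each $\cQ_E$. These spaces are spanned by real polynomials, on which the product is real. So the $e_n$ exist.

At most $N$ of the signs $\varepsilon_n$ are negative, since $\Pi$ has index $N$. On the other hand, approximating a basis of an $N$-dimensional negative definite subspace of $\Pi$, we obtain such a subspace inside $\cQ$. So exactly $N$ signs are negative.

Let $\Pi_-$ be the span of the $e_n$ with $\varepsilon_n=-1$, and let $\Pi_+$ be its $[\cdot,\cdot]$-orthogonal complement. On $\Pi_+$ the form is non-negative, because $\dim\Pi_-=N$, and it is non-degenerate. Its Gram operator on $\Pi_+$ is thus positive and injective. This operator differs from the identity by an operator of finite rank, so it is invertible. Reversing the sign of the form on $\Pi_-$ therefore gives a Hilbert norm on $\Pi=\Pi_+\oplus\Pi_-$ equivalent to $\|\cdot\|_\Pi$. For this norm the $e_n$ are orthonormal and have dense span, which gives \eqref{pars}.
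\end{proof}

Thus $\Pi$ is the completion of $\cQ$ in the norm $(\sum|\langle f,e_n\rangle|^2)^{1/2}$, whatever the choice of the $q_i$. If $T$ has Jordan blocks, their number is the codimension of the closed span of the eigenpolynomials.

\begin{corollary}\label{Cor:reg}
All eigenpolynomials of $T$ satisfy $\langle p,p\rangle>0$ if and only if the exponents at the endpoints exceed $-1$ and $m_a=0$ for all $a\in I$.
\end{corollary}

\begin{proof}
The second condition means that $N=0$, and it implies $\cQ\subset L^2(w)$. Conversely, an eigenpolynomial of the form $p=(T-E)f$ with $f\in\cQ_E$ has $\langle p,p\rangle=\langle f,(T-E)p\rangle=0$. So positivity excludes Jordan blocks. All $e_n$ are then eigenpolynomials, and $N=0$ by Theorem \ref{Thm:basis}.
\end{proof}

Next we show that $\cP$ cannot be enlarged, and that quasi-invariance on $I$ plays the role of smoothness.

\begin{theorem}\label{Thm:max}
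Let $f\in\cR$. The sequence $\langle f,e_n\rangle$ is square summable if and only if $f\in\cP$. It decays faster than every power of $n$ if and only if $f$ is quasi-invariant at all points of $Z\cap I$.
\end{theorem}

\begin{proof}
If $f\in\cP$, the sequence is square summable by Theorem \ref{Thm:basis}. Conversely, if it is square summable, that theorem gives $v=(h,\xi,\eta)\in\Pi$ with $[q,v]=\langle q,f\rangle$ for all $q\in\cQ$. By \eqref{pair} and Lemma \ref{Lem:key}, we have $f-\sum\xi_iq_i\in\cR_0$, so $f\in\cP$.

For large $n$ we have $\langle T^kf,e_n\rangle=E_n^k\langle f,e_n\rangle$. By \eqref{En} and the first part, rapid decay is therefore equivalent to $T^kf\in\cP$ for all $k\ge0$. By Lemma \ref{Lem:drop} and Proposition \ref{Prop:P}, this is equivalent to quasi-invariance on $Z\cap I$.
\end{proof}

\subsection{The Hermite case}

The polynomials $H_{\lambda,l}$ are eigenfunctions of the operator of Definition \ref{Def:exc} with $W=W_\lambda$ and $C=-(W''+2zW')/W$, see \cite{UGM,HHV}. Here $u=z^2-1-2(\log W_\lambda)''$, so that
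$$
\ord_aW_\lambda=m_a(m_a+1)/2 .
$$
The space $\cQ_{\lambda,\mathbb R}$ consists of the polynomials that are quasi-invariant at all real zeros. (At a multiple zero, the multiplicity in the definition of \cite{HHV} has to be read as $m_a$.) For polynomials, our finite part is the mean of the integrals along two lines passing just above and just below $\mathbb R$. On $\cQ_{\lambda,\mathbb R}$ these integrals coincide \cite[Proposition 3]{HHV}, so our product extends the one used there.

\begin{theorem}\label{Thm:Hermite}
Let $\lambda$ be any partition.
\begin{enumerate}
\item The polynomials $|\gamma_l|^{-1/2}H_{\lambda,l}$ form a Riesz basis of $\Pi$.
\item The index of $\Pi$ equals each side of \eqref{count}.
\item The identity \eqref{parsH} holds for all $p,q\in\cP$, and in particular on $\cQ_{\lambda,\mathbb R}$. For a polynomial $p=q\notin\cP$ the series diverges.
\item All polynomials lie in $\cP$ if and only if all real zeros of $W_\lambda$ are simple.
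\end{enumerate}
\end{theorem}

\begin{proof}
The degrees $\deg H_{\lambda,l}=|\lambda|-r+l$ omit exactly $|\lambda|=\deg W_\lambda$ non-negative integers. By Proposition \ref{Prop:Q} the $H_{\lambda,l}$ span $\cQ$, so by \eqref{norms} they can be normalised to give the $e_n$. This proves (1).

We have $\gamma_l<0$ exactly when an odd number of the $k_i$ exceed $l$. There are $k_{2j-1}-k_{2j}-1=\lambda_{2j-1}-\lambda_{2j}$ such $l$ between $k_{2j}$ and $k_{2j-1}$. For odd $r$ there are $k_r=\lambda_r$ more below $k_r$. Now (2) follows from Theorem \ref{Thm:basis}.

Part (3) follows from \eqref{pars} and Theorem \ref{Thm:max}. For (4), note that a negative forbidden exponent $\ge-m_a(m_a+1)/2$ exists exactly when $m_a\ge2$.
\end{proof}

\begin{example}
Let $\lambda=(1)$, so that $W_\lambda=2z$ and $H_{\lambda,l}=2(H_l-zH_l')$. The polynomial $z$ is not quasi-invariant at the origin, but it lies in $\cP$. It is orthogonal to $H_{\lambda,l}$ for even $l$, and
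$$
\langle z,z\rangle=\frac{\sqrt\pi}4,\qquad \langle z,H_{\lambda,2k+1}\rangle=(-4)^kk!\sqrt\pi,\quad k\ge1 .
$$
The identity \eqref{parsH} becomes
$$
\sum_{k\ge1}\frac{4^k(k!)^2}{k\,(2k+1)!}=2 .
$$
This can be checked directly from $4^k(k!)^2/(2k+1)!=\int_0^1(1-x^2)^kdx$.
\end{example}

\section{Expansions in the complex domain}\label{Sec:conv}

We return to a general exceptional operator. The function $d$ in our table is continuous and vanishes exactly on $\bar I$. For $0<\tau<\infty$, the domain
$$
\Omega_\tau=\{z\in\mathbb C:d(z)<\tau\}
$$
is a strip, the inside of a parabola or the inside of an ellipse.

Fix an integer $k\ge0$ such that the classical weight $\rho_0=A^k\rho$ is integrable; if $\rho$ is integrable we can take $k=0$. Then $\rho_0=Gw$ with $G=A^kW^2$, and we put $s=\deg G$. Let $\|\cdot\|_0$ be the norm of $L^2(I,\rho_0\,dx)$, and let $\varphi_n$ be the classical orthonormal polynomials for $\rho_0$. We use the standard asymptotic formula \cite[Sections 8.21--8.23]{Szego}
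\begin{equation}\label{asym}
\nu_n^{-1}\log|\varphi_n(z)|\to d(z)\quad\text{locally uniformly in }\mathbb C\setminus\bar I .
\end{equation}

We write $x_n\preceq y_n$ if $|x_n|=O(y_ne^{\epsilon\nu_n})$ for every $\epsilon>0$. Powers of $n$ are negligible in such estimates, and so are bounded shifts of the index in $\nu_n$.

The zeros of $\varphi_n$ are real, so $|\varphi_n(x+iy)|$ is non-decreasing in $|y|$. The upper bound in \eqref{asym} therefore extends to compact sets meeting $\bar I$. Let $f_n$ be polynomials of degree at most $n$. Expanding them in the $\varphi_j$ and using Cauchy's estimates, we obtain
\begin{equation}\label{growth}
\max_K|f_n|\preceq e^{\nu_n\max_Kd}\,\|f_n\|_0,\qquad f_n^{(j)}(a)\preceq e^{d(a)\nu_n}\|f_n\|_0
\end{equation}
for every compact $K$, every $a\in\mathbb C$ and every $j$. The coefficients of the three-term recurrence for $\varphi_n$ are $O(n)$, so for a fixed polynomial $R$ we also have
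\begin{equation}\label{mult}
\|Rf_n\|_0\preceq\|f_n\|_0 .
\end{equation}

\begin{lemma}\label{Lem:norms}
If $f_n\in\cP$ are polynomials of degree at most $n$, then
$$
\|f_n\|_\Pi\preceq\|f_n\|_0\preceq\|f_n\|_\Pi .
$$
In particular, $1\preceq\|e_n\|_0\preceq1$.
\end{lemma}

\begin{proof}
Write $f_n=h_n+\sum\xi_{n,i}q_i$ as in \eqref{embed}. The $\xi_{n,i}$ are fixed linear combinations of derivatives of $f_n$ at the zeros of $AW$ in $\bar I$. By \eqref{growth}, $|\xi_n|\preceq\|f_n\|_0$, and hence $\|h_n\|_0\preceq\|f_n\|_0$.

Let $V$ be a union of small closed discs centred at these zeros, and let $V'$ consist of the concentric discs of half the radius. Consider the integrals $(h_n,h_n)$ and $\langle h_n,q_i\rangle$. Their parts over $I\setminus V'$ are controlled by $\|h_n\|_0$, since $w/\rho_0=1/G$ is bounded there. Their parts over $I\cap V'$ are controlled by $\max_V|h_n|$, as one sees by expanding $h_n$ in Taylor series. Thus
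$$
\|f_n\|_\Pi\le\mathrm{const}_V\big(|\xi_n|+\|h_n\|_0+\max_V|h_n|\big).
$$
Since $\max_Vd$ can be made arbitrarily small, \eqref{growth} gives the first estimate.

For the second, the Cauchy--Schwarz inequality yields
$$
\|h_n\|_0^2\le(h_n,h_n)^{1/2}\Big(\int_I|h_n|^2G\rho_0\,dx\Big)^{1/2}\le\|f_n\|_\Pi\,\big(\|h_n\|_0\|Gh_n\|_0\big)^{1/2}.
$$
By \eqref{mult}, $\|h_n\|_0\preceq\|f_n\|_\Pi$, and clearly $|\xi_n|\le\|f_n\|_\Pi$.

Finally, the norms of the elements of a Riesz basis are bounded above and below.
\end{proof}

We also need a lower bound for the $e_n$ away from the interval.

\begin{lemma}\label{Lem:below}
Let $X\subset\mathbb C\setminus\bar I$ be a finite set of more than $s$ points, and let $\sigma=\min_Xd$. Then $e^{\sigma\nu_n}\preceq\max_X|e_n|$.
\end{lemma}

\begin{proof}
Since $e_n$ is real, we may assume that $X$ is symmetric under conjugation. Then $R=\prod_{a\in X}(z-a)$ is real and has constant sign on $\bar I$. For large $n$, the polynomial $e_n$ is orthogonal to the elements of $G\,\mathbb C[z]\subset\cQ$ of degree less than $n$. This means that
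$$
\int_Ie_n\,g\,\rho_0\,dx=0\quad\text{whenever }\deg g<n-s .
$$
We apply this to the polynomial part of $e_n/R$, and then to the polynomials $(\varphi_{n-s}(x)-\varphi_{n-s}(a))/(x-a)$. The result is
$$
\int_I\frac{e_n^2\,\rho_0}{R}\,dx=\sum_{a\in X}\frac{e_n(a)}{R'(a)\,\varphi_{n-s}(a)}\int_I\frac{e_n\,\varphi_{n-s}\,\rho_0}{x-a}\,dx .
$$
By \eqref{asym} and Lemma \ref{Lem:norms}, the right-hand side is $\preceq e^{-\sigma\nu_n}\max_X|e_n|$. By the Cauchy--Schwarz inequality, the modulus of the left-hand side is at least $\|e_n\|_0^3/\|Re_n\|_0$. The claim now follows from \eqref{mult} and Lemma \ref{Lem:norms}.
\end{proof}

These bounds give a Cauchy--Hadamard formula.

\begin{proposition}\label{Prop:CH}
Let $\tau=-\limsup\nu_n^{-1}\log|c_n|$. The series $\sum c_ne_n(z)$ converges absolutely and locally uniformly in $\Omega_\tau$. It diverges at all points with $d(z)>\max(\tau,0)$, with at most $s$ exceptions.
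\end{proposition}

\begin{proof}
Convergence follows from \eqref{growth} and Lemma \ref{Lem:norms}. If the series converged at $s+1$ points with $d(z)>\max(\tau,0)$, Lemma \ref{Lem:below} would give $c_n\preceq e^{-\sigma\nu_n}$ for some $\sigma>\tau$, a contradiction.
\end{proof}

For $0<\tau<\infty$, it follows that $\sum c_ne_n$ converges throughout $\Omega_\tau$ exactly when $c_n\preceq e^{-\tau\nu_n}$. By \eqref{asym} and \eqref{growth}, the same is true of series in the $\varphi_n$. We can now describe all the sums.

\begin{theorem}\label{Thm:transfer}
Let $0<\tau<\infty$. For a function $F$ on $\Omega_\tau$ the following are equivalent:
\begin{enumerate}
\item $F$ is the sum of a series $\sum c_ne_n$ converging in $\Omega_\tau$;
\item $F$ is the sum of a classical series $\sum b_n\varphi_n$ converging in $\Omega_\tau$, and $F$ is quasi-invariant at every point of $Z\cap\Omega_\tau$.
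\end{enumerate}
If $F$ is a polynomial satisfying these conditions, then (1) holds with $c_n=\varepsilon_n\langle F,e_n\rangle$.
\end{theorem}

\begin{proof}
Assume (1). The convergence is locally uniform, so $F$ is holomorphic and inherits quasi-invariance. Since $c_n\preceq e^{-\tau\nu_n}$ and $\|e_n\|_0\preceq1$, the $\|\cdot\|_0$-distance from $F$ to the polynomials of degree less than $n$ is $\preceq e^{-\tau\nu_n}$. The classical Fourier coefficients $b_n$ of $F$ satisfy the same bound. The classical series thus converges in $\Omega_\tau$. Its sum equals $F$ on $I$, and hence everywhere in $\Omega_\tau$.

Assume (2), and let $F_n=\sum_{j\le n}b_j\varphi_j$. We shall correct $F_n$ to an element of $\cQ$ without spoiling the rate of approximation. For $a\in Z$, let $J_af$ denote the Taylor series of $f$ at $a$ modulo $W^2$. Quasi-invariance at $a$ depends only on $J_af$. Put
$$
\delta_{a,n}=J_a(F_n-F)\ \text{ if }a\in\Omega_\tau,\qquad \delta_{a,n}=J_aF_n\ \text{ otherwise.}
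$$
In both cases \eqref{growth} and $b_n\preceq e^{-\tau\nu_n}$ give $\delta_{a,n}\preceq e^{(d(a)-\tau)\nu_n}$.

Let $\chi_{a,n}=1$ for $a\in I$, and $\chi_{a,n}=\varphi_n$ for $a\notin I$. By \eqref{asym} and Cauchy's estimates, $J_a(1/\chi_{a,n})\preceq e^{-d(a)\nu_n}$. Define polynomials $p_{a,n}$ of degree less than $2\deg W$ by
$$
J_ap_{a,n}=\delta_{a,n}\,J_a(1/\chi_{a,n}),\qquad J_bp_{a,n}=0\quad\text{for }b\in Z\setminus\{a\}.
$$
Their coefficients are $\preceq e^{-\tau\nu_n}$. Now set
$$
g_n=F_n-\sum_{a\in Z}\chi_{a,n}\,p_{a,n}.
$$
Each $J_ag_n$ equals $J_aF$ or zero, so $g_n\in\cQ$. Also $\deg g_n\le n+2\deg W$, and \eqref{mult} gives $\|F-g_n\|_0\preceq e^{-\tau\nu_n}$.

By Lemma \ref{Lem:norms}, $\|g_{n+1}-g_n\|_\Pi\preceq e^{-\tau\nu_n}$. So $g_n$ converges to some $v\in\Pi$, with $\|v-g_n\|_\Pi\preceq e^{-\tau\nu_n}$. For large $n$, the polynomial $e_n$ is orthogonal to $g_{n-2\deg W-1}$, and therefore
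$$
c_n:=\varepsilon_n[v,e_n]\preceq e^{-\tau\nu_n}.
$$
By \eqref{pars}, the difference $\sum_{j\le n}c_je_j-g_n$ has $\Pi$-norm $\preceq e^{-\tau\nu_n}$. By Lemma \ref{Lem:norms} its norm $\|\cdot\|_0$ tends to zero. Hence $\sum c_ne_n$, which converges in $\Omega_\tau$, equals $F$ on $I$ and so on $\Omega_\tau$.

If $F$ is a polynomial, then $F\in\cP$, and Lemma \ref{Lem:norms} applied to $F-g_n$ shows that $v=F$.
\end{proof}

\begin{remark}
The sums of the classical series are known. In the Jacobi case they are all the holomorphic functions in $\Omega_\tau$ \cite[Theorem 9.1.1]{Szego}, so quasi-invariance is the only condition. In the Hermite case they are the holomorphic functions satisfying
$$
|F(x+iy)|\le\mathrm{const}_\sigma\exp\big(x^2/2-|x|\sqrt{\sigma^2-y^2}\big),\qquad |y|\le\sigma,
$$
for every $0\le\sigma<\tau$, see \cite{Hille}.
\end{remark}

\begin{corollary}\label{Cor:rate}
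Let $p\notin\cQ$ be a polynomial that is quasi-invariant on $Z\cap I$. Let $\tau>0$ be the least value of $d(a)$ over the points $a\in Z$ at which $p$ is not quasi-invariant. Then
$$
\limsup_{n\to\infty}\nu_n^{-1}\log|\langle p,e_n\rangle|=-\tau .
$$
The series $\sum\varepsilon_n\langle p,e_n\rangle e_n$ converges to $p$ locally uniformly in $\Omega_\tau$, and it diverges at all but at most $s$ points outside $\overline{\Omega}_\tau$.
\end{corollary}

\begin{proof}
By Theorem \ref{Thm:transfer}, the series converges to $p$ in $\Omega_\tau$, so the upper limit is at most $-\tau$. If it were smaller, the series would converge in some $\Omega_{\tau'}$ with $\tau'>\tau$. Its sum would still be $p$, and $p$ would be quasi-invariant there, contrary to the choice of $\tau$. Divergence follows from Proposition \ref{Prop:CH}.
\end{proof}

\begin{example}
For the double partition $\lambda=(1,1)$ we have $W_\lambda=-4(2z^2+1)$, and quasi-invariance means $p'(\pm i/\sqrt2)=0$. So, although the weight is regular, the expansion of $p=z$ has the strip of convergence $|\mathrm{Im}\,z|<1/\sqrt2$.
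\end{example}

\section{Exceptional Laurent orthogonal polynomials}

Let $\kappa=\{k_1>\dots>k_r\}$ be a non-empty set of positive integers, and let $\phi_j=\cos(k_jx+\theta_j)$ with real $\theta_j$. The Wronskians
$$
\mathcal W=\Wr(\phi_1,\dots,\phi_r),\qquad P_l=\Wr(\phi_1,\dots,\phi_r,e^{ilx}),\quad l\in\mathbb Z,
$$
are Laurent polynomials in $z=e^{ix}$. Up to constant factors they are those of \cite[Section 3.2]{HHV}. The functions $P_l/\mathcal W$ are eigenfunctions, with eigenvalues $l^2$, of the monodromy-free operator $\mathscr L=-d^2/dx^2-2(\log\mathcal W)''$.

At a zero $x=a$ of $\mathcal W$, of multiplicity $m_a(m_a+1)/2$, we define quasi-invariance using $t=x-a$ and $\psi_f=f/\mathcal W$. Let $\mathscr Q_\kappa$ be the space of Laurent polynomials that are quasi-invariant at all the zeros. By \cite[Propositions 5 and 6]{HHV}, the span of the $P_l$ has codimension $r$ in $\mathscr Q_\kappa$. Moreover, $P_{k_1},\dots,P_{k_r}$ are linearly independent, and $P_{-k_j}$ is proportional to $P_{k_j}$.

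We take $I=\mathbb R/2\pi\mathbb Z$ and $w=1/(2\pi\mathcal W^2)$, and let $\cR$ consist of the Laurent polynomials divided by powers of $\mathcal W$. The product and the spaces $\cP\subset\Pi$ are defined as before, with $\mathscr Q_\kappa$ in place of $\cQ$. The space $\cP$ contains all Laurent polynomials that are quasi-invariant on the unit circle.

The Crum operator $\mathscr D:e^{ilx}\mapsto P_l/\mathcal W$ satisfies $\mathscr D^*\mathscr D=\prod_j(-d^2/dx^2-k_j^2)$. Integrating by parts, we get
\begin{equation}\label{normsL}
\langle P_l,P_{l'}\rangle=\delta_{ll'}\prod_{j=1}^r(l^2-k_j^2).
\end{equation}
This is \cite[Theorem 4]{HHV}, with the overall sign corrected for odd $r$.

\begin{theorem}\label{Thm:Laurent}
The space $\mathscr Q_\kappa$ is dense in $\Pi$. It is the orthogonal sum of the lines $\mathbb CP_l$, $|l|\notin\kappa$, and a space $\mathcal M$ of dimension $2r$ and signature $(r,r)$. The normalised $P_l$, $|l|\notin\kappa$, together with a basis of $\mathcal M$, form a Riesz basis of $\Pi$. The closed span of all the $P_l$ has codimension $r$, and the index of $\Pi$ is
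$$
\sum_{a\in\mathbb R/2\pi\mathbb Z,\ \mathcal W(a)=0}\left\lceil\frac{m_a}2\right\rceil=2(k_1-k_2+k_3-\cdots).
$$
\end{theorem}

\begin{proof}
Proposition \ref{Prop:P} holds without the endpoint terms. Lemma \ref{Lem:key} holds with $D=\mathcal W^M$, because an integrable function on the circle is determined by its Fourier coefficients. Density follows as in Theorem \ref{Thm:basis}.

Let $U$ be the span of the $P_l$ with $|l|\notin\kappa$. It has codimension $2r$ in $\mathscr Q_\kappa$. As in Propositions \ref{Prop:Q} and \ref{Prop:sym}, the operator $T=\mathcal W\mathscr L\mathcal W^{-1}$ is symmetric and preserves $\mathscr Q_\kappa$; it also preserves $U$. Hence some non-zero polynomial in $T$ maps $\mathscr Q_\kappa$ into $U$. It follows that each element of $\mathscr Q_\kappa$ is orthogonal to all but finitely many $P_l$. Therefore $\mathscr Q_\kappa=U\oplus\mathcal M$, where $\mathcal M$ is the orthogonal complement of $U$ in $\mathscr Q_\kappa$.

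By density, the product is non-degenerate on $\mathcal M$. By \eqref{normsL}, it vanishes on the $r$-dimensional subspace of $\mathcal M$ spanned by the $P_{k_j}$. So $\mathcal M$ has signature $(r,r)$. The rest of the proof of Theorem \ref{Thm:basis} now gives the Riesz basis, and with it the codimension. It also shows that the index is $r$ plus the number of negative norms in \eqref{normsL}.

Each range $k_{2j}<|l|<k_{2j-1}$ gives $2(k_{2j-1}-k_{2j})-2$ negative norms. For odd $r$, the range $|l|<k_r$ gives $2k_r-1$ more. Adding $r$, we obtain the stated formula.
\end{proof}

\section{Concluding remarks}

The Fourier coefficients of a polynomial measure how much quasi-invariance it has. They are square summable when its principal parts on $I$ are allowed. They decay like $e^{-\tau\nu_n}$ when it is quasi-invariant in $\Omega_\tau$, and they vanish eventually when it is quasi-invariant everywhere. In each case the condition is also necessary.

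Formula \eqref{count} needs no hypothesis on the zeros, but it does not settle Veselov's conjecture that all non-zero roots of $W_\lambda$ are simple \cite{FHV}. We have not been able to prove that conjecture. By Theorem \ref{Thm:Hermite} and Proposition \ref{Prop:P}, its restriction to real roots is equivalent to the validity of \eqref{parsH} on $z^M\mathbb C[z]$ for some $M$. In the Laguerre case multiple zeros inside the interval do occur: $\Wr(L_1^{(5)},L_4^{(5)})$ is proportional to $(z-6)^3(z-14)$.

We have not studied the behaviour of the series on the boundary of $\Omega_\tau$. It would also be interesting to extend Theorem \ref{Thm:basis} to real monodromy-free operators with non-polynomial eigenfunctions, in the spirit of the programme proposed in \cite{GN}.

\end{document}
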